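# A short proof of Ho's formula for the Brown measure of unbounded variables with free semicircular imaginary part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_0$ be a self-adjoint, possibly unbounded, operator with a finite logarithmic moment, and let $c_{\alpha,\beta}=\tilde\sigma_\alpha+i\sigma_\beta$ be an elliptic variable free from $x_0$, with $\alpha\ge0$ and $\beta>0$. We give a short proof of Ho's description of the Brown measure of $x_0+c_{\alpha,\beta}$, including its push-forward properties. One integration by parts gives an equation in $\mathbb R^3$ for the gradient of the regularized potential. The distance formula for inversion in a sphere shows that the solution remains unique when the regularization is removed, and there it can be written down. The same type of estimate proves a conjecture of Zhong for arbitrary $x_0$.

## 1. Introduction

Two free semicircular variables $\tilde\sigma_\alpha$ and $\sigma_\beta$, of variances $\alpha\ge0$ and $\beta>0$, form the elliptic variable $c_{\alpha,\beta}=\tilde\sigma_\alpha+i\sigma_\beta$. This family contains the circular variable $c_t=c_{t/2,t/2}$ and the degenerate case $i\sigma_t=c_{0,t}$. We study the Brown measure of $x_0+c_{\alpha,\beta}$, where $x_0$ is self-adjoint and free from $c_{\alpha,\beta}$.

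For bounded $x_0$, this measure was found by Ho and Zhong [9] in the circular case, by Hall and Ho [6] in the degenerate case, and by Ho [7] in general. Ho [8] then treated unbounded $x_0$. These papers use the PDE method of Driver, Hall and Kemp [4]. In [8], free Itô calculus and a second regularization give a PDE, which is solved along characteristics. The solution is continued analytically past the boundary of its domain, and a further computation from [7] passes from $\alpha=0$ to $\alpha>0$.

A second route, which allows non-normal $x_0$, is due to Zhong [14] and to Belinschi, Yin and Zhong [1]. It begins with operator-valued subordination, extended to unbounded operators in [1]. The circular case is computed first. The elliptic case is reached by proving a push-forward theorem for regularized Brown measures and passing to the limit. For self-adjoint $x_0$, the density then comes from an analysis of the limiting map.

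Here we treat all $\alpha$ and $\beta$, and bounded and unbounded $x_0$, in one argument. We regard the spectral parameter and the regularization as a single point $q=(u,v,\varepsilon)\in\mathbb R^3$. The gradient of the regularized potential at $q$ equals $g(p)$, where $p$ solves $\Phi(p)=q$ and $g,\Phi$ are explicit. The main observation, Lemma 4.2, is that $\Phi$ is injective on a *closed* set containing all these points $p$. To find the limit as $\varepsilon\downarrow0$, it therefore suffices to exhibit one solution at $\varepsilon=0$. We need no stochastic calculus, PDE, general subordination theorem or regularized push-forward, and we never compute the potential itself.

Several ingredients are borrowed. The equation of Section 3 is a case of the subordination relation in [14, 1]; an earlier circular version is in [3]. We derive it directly by the standard Schwinger–Dyson argument (see [12]). The quaternion notation comes from the physics literature [10]. Lemma 4.2 is a three-dimensional version of Biane's Cauchy–Schwarz argument [2], which Hall and Ho also adapt in the plane [6, Proposition 5.5]. The solution at $\varepsilon=0$ and the use of Biane's density to count the total mass appear in [9, 6]. An explicit left inverse of a matrix subordination function is also central to [11], where the imaginary part is free Poisson. Our contribution is to replace the boundary analysis of the earlier proofs by Lemma 4.2, and to reduce the treatment of unbounded $x_0$ to bounded perturbations of a resolvent.

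Section 1.1 states the results and Section 2 lists what we quote. Section 3 derives the equation, Section 4 removes the regularization, and Section 5 computes the Brown measure. The remaining sections are not needed for the proof. Section 6 recovers Biane's density and Ho's PDE and proves Zhong's conjecture. Section 7 works out an example.

### 1.1. Statement of results

Let $x_0$ be a self-adjoint operator affiliated with a $W^*$-probability space $(\mathscr A,\tau)$, with $x_0,\tilde\sigma_\alpha,\sigma_\beta$ freely independent. We keep the hypothesis of [8].

**Assumption 1.1.** The law $\mu$ of $x_0$ is not a point mass, and $\int\log(1+|x|)\,d\mu(x)<\infty$.

For $s>0$ and $a\in\mathbb R$, put

$$v_s(a)=\inf\Big\{b>0:\int\frac{d\mu(x)}{(a-x)^2+b^2}\le\frac1s\Big\},\qquad h_s(a)=\int\frac{(a-x)\,d\mu(x)}{(a-x)^2+v_s(a)^2},$$

$$\psi_s(a)=a+s\,h_s(a),\qquad \Lambda_s=\{a+ib:|b|<v_s(a)\}.$$

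We state the circular case first.

**Theorem 1.2** ([8, Theorem 1.2]). *Let $t>0$.*

1. *The open set $\Lambda_t$ has full measure for $\operatorname{Brown}(x_0+c_t)$. On $\Lambda_t$ this measure has the strictly positive density*
$$w_t(a+ib)=\frac{\psi_t'(a)}{2\pi t}=\frac1{\pi t}\Big(1-\frac t2\frac d{da}\int\frac{x\,d\mu(x)}{(a-x)^2+v_t(a)^2}\Big).$$
2. *Its push-forward under $a+ib\mapsto\psi_t(a)$ is the law of $x_0+\sigma_t$.*

In general, write $s=\alpha+\beta$ and $\gamma=\alpha-\beta$, so that $-s\le\gamma<s$. Define

$$f(a)=a+\gamma h_s(a),\qquad U(a+ib)=f(a)+i\,\frac{2\beta b}{s}.$$

**Theorem 1.3** ([8, Theorem 1.3]). *Let $\alpha\ge0$ and $\beta>0$.*

1. *The function $f$ is an increasing homeomorphism of $\mathbb R$. The open set*
$$\Omega=\{u+iv:|v|<\varphi(u)\},\qquad\varphi(u)=\frac{2\beta}{s}\,v_s(f^{-1}(u)),$$
*has full measure for $\operatorname{Brown}(x_0+c_{\alpha,\beta})$. On $\Omega$ this measure has the density*
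$$w_{\alpha,\beta}(u+iv)=\frac1{4\pi\beta}\Big(1+2\beta\frac d{du}h_s(f^{-1}(u))\Big),\tag{1.1}$$
*which is strictly positive and independent of $v$.*
2. *The map $U$ is a homeomorphism of $\overline{\Lambda}_s$ onto $\overline\Omega$. It pushes $\operatorname{Brown}(x_0+c_s)$ forward to $\operatorname{Brown}(x_0+c_{\alpha,\beta})$.*
3. *The push-forward of $\operatorname{Brown}(x_0+c_{\alpha,\beta})$ under*
$$Q(u+iv)=\begin{cases}\dfrac{su-2\beta f^{-1}(u)}{\alpha-\beta},&\alpha\ne\beta,\\[6pt]\psi_s(u),&\alpha=\beta,\end{cases}$$
*is the law of $x_0+\sigma_s$.*

The factor $2\beta/s$ in $\varphi$ is as in [8, Definition 6.1]; it is omitted by a misprint in the introduction of [8].

## 2. Background and previous results

### 2.1. Free probability

The state $\tau$ is faithful, normal and tracial. The closed, densely defined operators affiliated with $\mathscr A$ form a $*$-algebra, in which we do all algebraic computations. Each such operator has a polar decomposition $z=\theta|z|$ with $\theta\in\mathscr A$ unitary. Freeness of $x_0$ refers to the von Neumann algebra $\mathscr B$ of bounded Borel functions of $x_0$.

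We use freeness through the following integration by parts formula. Let $\sigma$ be semicircular of variance $t$ and free from a unital subalgebra $\mathscr C\subset\mathscr A$. If $b\in\mathscr C$ and $W$ is a word in $\sigma$ and elements of $\mathscr C$, then

$$\tau[b\,\sigma W]=t\sum_{W=W'\sigma W''}\tau[W']\,\tau[b\,W''],\tag{2.1}$$

where the sum runs over the occurrences of $\sigma$ in $W$. This follows from the moment–cumulant formula [13, Lecture 11]. In a contributing noncrossing partition, the first $\sigma$ is paired with another $\sigma$, and this pair separates $W'$ from the other letters.

### 2.2. Free additive convolution

The integral $\int((a-x)^2+b^2)^{-1}d\mu(x)$ is smooth for $b>0$, has negative derivative in $b$, and tends to $0$ as $b\to\infty$. By monotone convergence,

$$\int\frac{d\mu(x)}{(a-x)^2+v_s(a)^2}\le\frac1s,\quad\text{with equality if }v_s(a)>0.\tag{2.2}$$

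In particular, the integral defining $h_s$ converges absolutely.

For $b>0$, the conditions $v_s(a)>b$ and $v_s(a)<b$ say that the integral at $(a,b)$ is greater than, respectively less than, $1/s$. Both conditions are open in $a$, so $v_s$ is continuous. By the implicit function theorem, $v_s$ and hence $h_s$ are smooth on the open set $V=\{a:v_s(a)>0\}$.

**Theorem 2.1** (Biane [2]). *The function $\psi_s$ is an increasing homeomorphism of $\mathbb R$. The law of $x_0+\sigma_s$ is absolutely continuous, and its density at $\psi_s(a)$ is $v_s(a)/(\pi s)$.*

Our argument also proves this theorem under Assumption 1.1; see Section 6.1.

### 2.3. The Brown measure

Let $\mathscr A^\Delta$ be the set of affiliated operators $y$ with $\tau[\log^+|y|]<\infty$. For such $y$, put

$$L_y(\lambda,\varepsilon)=\tfrac12\,\tau[\log(|\lambda-y|^2+\varepsilon^2)],\qquad\lambda\in\mathbb C,\ \varepsilon\ge0.$$

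**Theorem 2.2** (Haagerup–Schultz [5, Propositions 2.5 and 2.6, Theorem 2.7]).

1. *The set $\mathscr A^\Delta$ is an algebra containing $\mathscr A$, and $\tau[\log|yz|]=\tau[\log|y|]+\tau[\log|z|]$ for $y,z\in\mathscr A^\Delta$.*
2. *The function $L_y(\cdot,0)$ is subharmonic and locally integrable. The distribution $\operatorname{Brown}(y):=\frac1{2\pi}\Delta L_y(\cdot,0)$ is a probability measure.*

Since $L_y(\cdot,\varepsilon)$ decreases to $L_y(\cdot,0)$ as $\varepsilon\downarrow0$, the convergence also holds in $L^1_{\rm loc}$.

## 3. The equation for the gradient

Write $L=L_{x_0+c_{\alpha,\beta}}$. We identify $\mathbb C\times\mathbb R$ with $\mathbb R^3$, and a real number $x$ with $(x,0,0)$. For $p=(p_1,p_2,p_3)$ with $p_3>0$, we have $L_{x_0}(p)=\int\log|p-x|\,d\mu(x)$. The gradient of this function is

$$g(p)=\int\frac{p-x}{|p-x|^2}\,d\mu(x).\tag{3.1}$$

Let $D=\operatorname{diag}(\gamma,-\gamma,-s)$, a linear map of $\mathbb R^3$ of norm $s$.

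**Theorem 3.1.** *Let $q=(\lambda,\varepsilon)$ with $\varepsilon>0$, and put $p=q-D\nabla L(q)$. Then $p_3>0$ and $\nabla L(q)=g(p)$.*

The proof uses $2\times2$ matrices. Let $E:M_2(\mathscr A)\to M_2(\mathbb C)$ apply $\tau$ to each entry, and let $\tau_2=\frac12\operatorname{Tr}\circ E$. For $q=(\lambda,\varepsilon)\in\mathbb R^3$, set

$$[q]=\begin{pmatrix}\lambda&-\varepsilon\\ \varepsilon&\bar\lambda\end{pmatrix}.$$

Then $\|[q]\|=|q|$ and $\tau_2([p][q]^*)=p\cdot q$.

**Lemma 3.2.** *Let $y\in\mathscr A^\Delta$ and $\varepsilon>0$. The inverse*
$$R_y(q)=\big([q]-\operatorname{diag}(y,y^*)\big)^{-1}$$
*exists, has norm at most $1/\varepsilon$, and is real analytic in $q$. Moreover, $L_y$ is continuously differentiable, $\partial_\varepsilon L_y>0$, and*
$$E(R_y(q))=[\nabla L_y(q)]^*.$$

*Proof.* Write $z=\lambda-y=\theta|z|$ and $M=[q]-\operatorname{diag}(y,y^*)$. Then

$$M^*M=\operatorname{diag}\big(|z|^2+\varepsilon^2,\ \theta(|z|^2+\varepsilon^2)\theta^*\big).$$

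Hence $M\in M_2(\mathscr A)^\Delta$, $L_y(q)=\tau_2(\log|M|)$, and $M$ has an inverse $R$ of norm at most $1/\varepsilon$. With $T=(|z|^2+\varepsilon^2)^{-1}$,

$$R=(M^*M)^{-1}M^*=\begin{pmatrix}Tz^*&\varepsilon T\\-\varepsilon\,\theta T\theta^*&zT\end{pmatrix}.$$

Thus $E(R)=[k]^*$, where $k=(\tau[zT],\varepsilon\tau[T])$ and $k_3>0$.

For $\delta\in\mathbb R^3$ we have $M+[\delta]=(1+[\delta]R)M$. So $R_y(q+\delta)=R(1+[\delta]R)^{-1}$ is analytic for small $\delta$. By Theorem 2.2(1), applied in $M_2(\mathscr A)$,

$$L_y(q+\delta)-L_y(q)=\tau_2\big(\log|1+[\delta]R|\big)=\operatorname{Re}\tau_2([\delta]R)+O(|\delta|^2).\tag{3.2}$$

Since $\tau_2([\delta]R)=\delta\cdot k$, we get $\nabla L_y(q)=k$. ∎

Put $J=\operatorname{diag}(i,-i)$, and define

$$C=\operatorname{diag}(c_{\alpha,\beta},c_{\alpha,\beta}^*)=\tilde\sigma_\alpha1+\sigma_\beta J,\qquad\eta(m)=\alpha m+\beta JmJ\quad(m\in M_2(\mathbb C)).$$

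The map $m\mapsto JmJ$ negates the diagonal entries and fixes the others. Therefore

$$\eta([k]^*)=[Dk],\qquad k\in\mathbb R^3.\tag{3.3}$$

**Lemma 3.3.** *Let $R=R_{x_0+c_{\alpha,\beta}}(q)$ with $\varepsilon>0$. For every $B\in M_2(\mathscr B)$,*
$$E(BCR)=E\big(B\,\eta(E(R))\,R\big).$$

*Proof.* Let $R_0=R_{x_0}(q)\in M_2(\mathscr B)$ and $W_n=R_0(CR_0)^n$. Apply (2.1) entrywise, once for $\tilde\sigma_\alpha$ and once for $\sigma_\beta$, with $\mathscr C$ generated by $\mathscr B$ and the other semicircular variable. This gives

$$E(BCW_n)=\sum_{j+l=n-1}E\big(B\,\eta(E(W_j))\,W_l\big).$$

If $\varepsilon>\|C\|$, then $R=\sum_{n\ge0}W_n$ converges absolutely in norm, and summing over $n$ proves the identity. For fixed $B$ and $\lambda$, both sides are real analytic in $\varepsilon\in(0,\infty)$, so the identity holds for all $\varepsilon>0$. ∎

*Proof of Theorem 3.1.* We have $p_3=\varepsilon+s\,\partial_\varepsilon L(q)>0$, so $B=R_{x_0}(p)$ belongs to $M_2(\mathscr B)$. By Lemma 3.2 and (3.3), $[p]=[q]-\eta(E(R))$. The resolvent identity reads

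$$R-B=B\big(C-\eta(E(R))\big)R.$$

Lemma 3.3 gives $E(R)=E(B)$. By Lemma 3.2, this says that $\nabla L(q)=\nabla L_{x_0}(p)=g(p)$. ∎

## 4. Removing the regularization

**Theorem 4.1.** *We have $|\nabla L|\le s^{-1/2}$ for $\varepsilon>0$. If $a\in\mathbb R$ and $|b|\le v_s(a)$, then*

$$\lim_{\varepsilon\downarrow0}\nabla L\big(U(a+ib),\varepsilon\big)=\Big(h_s(a),\ \frac bs,\ \frac{\sqrt{v_s(a)^2-b^2}}s\Big).$$

To prove this, define

$$I(p)=\int\frac{d\mu(x)}{|p-x|^2}\in(0,\infty],\qquad K=\{p\in\mathbb R^3:p_3\ge0,\ I(p)\le1/s\}.$$

The set $K$ is closed by Fatou's lemma. By the Cauchy–Schwarz inequality, (3.1) defines $g$ on all of $K$, and $|g|\le s^{-1/2}$ there. Wherever $I$ is finite, put

$$\Phi(p)=p+Dg(p)=\Big(p_1+\gamma g_1(p),\ \ p_2\big(1-\gamma I(p)\big),\ \ p_3\big(1-sI(p)\big)\Big).\tag{4.1}$$

**Lemma 4.2.** *On $K$, the map $g$ is Lipschitz with constant $1/s$, and $\Phi$ is injective.*

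*Proof.* For nonzero $\xi,\xi'\in\mathbb R^3$, squaring both sides verifies the inversion formula

$$\left|\frac{\xi}{|\xi|^2}-\frac{\xi'}{|\xi'|^2}\right|=\frac{|\xi-\xi'|}{|\xi|\,|\xi'|}.$$

For distinct $p,p'\in K$, it follows that

$$\frac{|g(p)-g(p')|}{|p-p'|}\le\int\frac{d\mu(x)}{|p-x|\,|p'-x|}\le\frac{I(p)+I(p')}2\le\frac1s.\tag{4.2}$$

Suppose also that $\Phi(p)=\Phi(p')$. Since $\|D\|=s$, we have $|p-p'|\le s|g(p)-g(p')|$, so equality holds throughout (4.2). Hence $I(p)=I(p')=1/s$, and $|p-x|=|p'-x|$ for $\mu$-almost every $x$.

As $\mu$ is not a point mass, the affine function $x\mapsto|p-x|^2-|p'-x|^2$ has two zeros. It therefore vanishes identically, so $p_1=p_1'$ and $|p|=|p'|$. Since $1-\gamma/s=2\beta/s\ne0$, the second coordinate of (4.1) gives $p_2=p_2'$. The third coordinates are nonnegative, so they agree too. This contradicts $p\ne p'$. ∎

*Proof of Theorem 4.1.* Fix $\lambda\in\mathbb C$. For $\varepsilon>0$, Theorem 3.1 gives a point $p^\varepsilon$ with

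$$p^\varepsilon_3>0,\qquad\Phi(p^\varepsilon)=(\lambda,\varepsilon),\qquad\nabla L(\lambda,\varepsilon)=g(p^\varepsilon).$$

The third coordinate of (4.1) shows that $I(p^\varepsilon)<1/s$. Thus $p^\varepsilon\in K$ and $|\nabla L|\le s^{-1/2}$. In particular, $p^\varepsilon=(\lambda,\varepsilon)-Dg(p^\varepsilon)$ stays bounded as $\varepsilon\downarrow0$.

Now let $\lambda=U(a+ib)$, and put $p=\big(a,b,\sqrt{v_s(a)^2-b^2}\big)$. Then $|p-x|^2=(a-x)^2+v_s(a)^2$. By (2.2), $p\in K$, and either $I(p)=1/s$ or $p_2=p_3=0$. In both cases,

$$g(p)=\Big(h_s(a),\frac{p_2}s,\frac{p_3}s\Big),\qquad\Phi(p)=\Big(f(a),\frac{2\beta b}s,0\Big)=(\lambda,0).\tag{4.3}$$

Every limit point of $p^\varepsilon$ lies in $K$ and is mapped to $(\lambda,0)$ by the continuous map $\Phi$. By injectivity, it equals $p$. Hence $p^\varepsilon\to p$ and $g(p^\varepsilon)\to g(p)$. ∎

## 5. The Brown measure of $x_0+c_{\alpha,\beta}$

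### 5.1. The domain

**Lemma 5.1.** *The function $f$ is an increasing homeomorphism of $\mathbb R$. On $V$ we have $|h_s'|<1/s$, and hence $f'>0$ and $\psi_s'>0$.*

*Proof.* By (4.3), $\Phi(a,0,v_s(a))=(f(a),0,0)$. So $f$ is continuous and injective by Lemma 4.2. Since $f(a)-a=\gamma h_s(a)$ is bounded, $f$ is increasing and onto.

Let $G(z)=\int(z-x)^{-1}d\mu(x)$, and let $z=a+iv_s(a)$ with $a\in V$. Distinct real numbers $x$ give distinct arguments of $(z-x)^2$, and $\mu$ is not a point mass. Therefore

$$|G'(z)|<\int\frac{d\mu(x)}{|z-x|^2}=\frac1s.$$

By (2.2), $G(a+iv_s(a))=h_s(a)-iv_s(a)/s$. Differentiating in $a$ and taking moduli gives

$$(h_s')^2+\frac{(v_s')^2}{s^2}<\frac{1+(v_s')^2}{s^2}.$$

Thus $|h_s'|<1/s$. The last assertion follows because $|\gamma|\le s$. ∎

Consequently, $U$ is a homeomorphism of $\mathbb C$. It maps the open set $\Lambda_s$ onto $\Omega$, and $\overline\Lambda_s$ onto $\overline\Omega$. On $\Lambda_s$ it is a diffeomorphism with Jacobian $2\beta f'(a)/s$.

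### 5.2. The Brown measure computation

*Proof of Theorems 1.2 and 1.3.* By Theorem 4.1, for $u+iv\in\Omega$,

$$(\partial_uL,\partial_vL)(u+iv,\varepsilon)\longrightarrow\Big(h_s(f^{-1}(u)),\ \frac v{2\beta}\Big)$$

boundedly as $\varepsilon\downarrow0$. By dominated convergence, this smooth vector field is the distributional gradient of $L(\cdot,0)$ on $\Omega$. Its divergence divided by $2\pi$ is (1.1), which is therefore the density of the Brown measure on $\Omega$. Since $\gamma+2\beta=s$, we can write it as

$$w_{\alpha,\beta}(U(a+ib))=\frac1{4\pi\beta}\Big(1+\frac{2\beta h_s'(a)}{f'(a)}\Big)=\frac{\psi_s'(a)}{4\pi\beta f'(a)}>0.\tag{5.1}$$

Let $\rho$ be the measure on $\Lambda_s$ with density $\psi_s'(a)/(2\pi s)$. Multiplying (5.1) by the Jacobian of $U$ shows that the restriction of the Brown measure to $\Omega$ is $U_*\rho$.

For a Borel function $\chi\ge0$ on $\mathbb R$, integration in $b$ and Theorem 2.1 give

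$$\int\chi(\psi_s(a))\,d\rho(a+ib)=\int_V\chi(\psi_s(a))\,\frac{v_s(a)}{\pi s}\,\psi_s'(a)\,da=\int\chi\,d\nu,\tag{5.2}$$

where $\nu$ is the law of $x_0+\sigma_s$, whose density vanishes off $\psi_s(V)$. In particular, $\rho$ has mass one. The Brown measure also has mass one, so it gives no mass to $\mathbb C\setminus\Omega$, and

$$\operatorname{Brown}(x_0+c_{\alpha,\beta})=U_*\rho.\tag{5.3}$$

This proves Theorem 1.3(1).

The measure $\rho$ depends only on $\mu$ and $s$. When $\alpha=\beta=s/2$, the map $U$ is the identity, so $\rho=\operatorname{Brown}(x_0+c_s)$. Now (5.3) proves Theorem 1.3(2). Theorem 1.2 follows from the definition of $\rho$ and (5.2); for the second form of its density, note that by (2.2),

$$\psi_s(a)=2a-s\int\frac{x\,d\mu(x)}{(a-x)^2+v_s(a)^2},\qquad a\in V.$$

Finally, $sf(a)-2\beta a=\gamma\psi_s(a)$, and $f(a)=a$ if $\gamma=0$. In both cases $Q(U(a+ib))=\psi_s(a)$. Theorem 1.3(3) follows from (5.2) and (5.3). ∎

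## 6. Further consequences

### 6.1. Biane's density

Under Assumption 1.1, Theorem 2.1 is the case $\alpha=s$, $\beta=0$ of our argument. Then $\gamma=s$ and $f=\psi_s$, and Section 3 is unchanged. Lemma 4.2 used $\beta>0$ only to obtain $p_2=p_2'$, so $\Phi$ is still injective on $K\cap\{p_2=0\}$. As in Lemma 5.1, $\psi_s$ is an increasing homeomorphism.

For real $\lambda$, the second coordinate of (4.1) and the inequality $I(p^\varepsilon)<1/s$ give $p_2^\varepsilon=0$. So the proof of Theorem 4.1 applies with $b=0$, and

$$\int\frac{\varepsilon\,d\nu(x)}{(\psi_s(a)-x)^2+\varepsilon^2}=\partial_\varepsilon L(\psi_s(a),\varepsilon)\longrightarrow\frac{v_s(a)}s$$

boundedly. Stieltjes inversion gives Theorem 2.1.

### 6.2. The PDE

Take $\alpha=0$ and $\beta=t$, and realize $\sigma_t$ as $\sqrt t\,\sigma_1$. Then $\partial_tC=C/(2t)$ and $D=\operatorname{diag}(-t,t,-t)$. The argument for (3.2), followed by Lemma 3.3 with $B=1$ and (3.3), gives

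$$\partial_tL=-\frac1{2t}\operatorname{Re}\tau_2(CR)=-\frac{D\nabla L\cdot\nabla L}{2t}=\frac{(\partial_uL)^2-(\partial_vL)^2+(\partial_\varepsilon L)^2}2.$$

For $S(t,\lambda,\varepsilon)=2L(\lambda,\sqrt\varepsilon)$, this is the equation of [8, Theorem 3.1]:

$$\partial_tS=\varepsilon(\partial_\varepsilon S)^2+\tfrac14\big((\partial_uS)^2-(\partial_vS)^2\big).$$

### 6.3. A conjecture of Zhong

Let $y\in\mathscr A^\Delta$ be arbitrary and let $t>0$. Put

$$I_y(\lambda,\varepsilon)=\tau[(|\lambda-y|^2+\varepsilon^2)^{-1}],\qquad r(\lambda)=\inf\{\varepsilon>0:I_y(\lambda,\varepsilon)\le1/t\},$$

$$F(\lambda)=\lim_{\varepsilon\downarrow r(\lambda)}\tau\big[(|\lambda-y|^2+\varepsilon^2)^{-1}(\lambda-y)^*\big].$$

By [14, 1], the maps $\lambda\mapsto\lambda+\kappa F(\lambda)$, for complex $\kappa$ with $|\kappa|\le t$, carry $\operatorname{Brown}(y+c_t)$ to the Brown measures of the sums of $y$ with free twisted elliptic variables. Zhong [14, Section 1.2] conjectured that these maps are homeomorphisms when $|\kappa|<t$, and verified this for self-adjoint and $R$-diagonal $y$. We know of no earlier proof in general.

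**Proposition 6.1.** *The function $F$ is Lipschitz with constant $1/t$. Hence $\lambda\mapsto\lambda+\kappa F(\lambda)$ is a bi-Lipschitz homeomorphism of $\mathbb C$ whenever $|\kappa|<t$.*

*Proof.* Let $p=(\lambda,\varepsilon)$ and $p'=(\lambda',\varepsilon')$, with $\varepsilon>r(\lambda)$ and $\varepsilon'>r(\lambda')$. The formula for $M^*M$ in Lemma 3.2 gives $\tau_2(R_y(p)R_y(p)^*)=I_y(p)\le1/t$, and likewise for $p'$. For a unit vector $e\in\mathbb R^3$, Lemma 3.2, the resolvent identity and the Cauchy–Schwarz inequality give

$$e\cdot\big(\nabla L_y(p)-\nabla L_y(p')\big)=\tau_2\big([e]\,R_y(p)\,[p'-p]\,R_y(p')\big)\le\frac{|p-p'|}t.$$

So $|\nabla L_y(p)-\nabla L_y(p')|\le|p-p'|/t$. In particular, $\nabla L_y(\lambda,\varepsilon)$ converges as $\varepsilon\downarrow r(\lambda)$. Its third coordinate $\varepsilon I_y(\lambda,\varepsilon)$ tends to $r(\lambda)/t$, whether $r(\lambda)$ is positive or zero. The limit is thus $(\overline{F(\lambda)},r(\lambda)/t)$, and

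$$|F(\lambda)-F(\lambda')|^2+\frac{(r(\lambda)-r(\lambda'))^2}{t^2}\le\frac{|\lambda-\lambda'|^2+(r(\lambda)-r(\lambda'))^2}{t^2}.$$

The terms in $r$ cancel, which proves the first assertion. The second follows from the contraction mapping principle. ∎

## 7. Example: Cauchy case

Let $d\mu(x)=dx/(\pi(1+x^2))$, so that $G(z)=1/(z+i)$ in the upper half-plane. Take $\alpha=0$ and $\beta=t$. Then $b=v_t(a)$ is positive for every $a$, and the identity $G(a+ib)=h_t(a)-ib/t$ gives

$$b\big(a^2+(1+b)^2\big)=t(1+b),\qquad h_t(a)=\frac{ab}{t(1+b)}.$$

Thus $u=f(a)=a/(1+b)$, so that $h_t(a)=ub/t$ and $b(1+b)(1+u^2)=t$. Theorem 1.3 now yields

$$\varphi(u)=2b=\sqrt{1+\frac{4t}{1+u^2}}-1$$

and

$$w_{0,t}(u+iv)=\frac1{4\pi t}\frac d{du}\big(u+u\varphi(u)\big)=\frac1{4\pi t}\,\frac{4t+(1+u^2)^2}{(1+u^2)^{3/2}\sqrt{1+u^2+4t}},$$

in agreement with [8, Section 7.3].
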